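# Nonlinear order isomorphisms and differentiable structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung and Tang showed that an order isomorphism between near vector lattices of continuous functions, linear or not, induces a homeomorphism between compactifications of the underlying spaces. We prove this without any lattice-like hypothesis, and we strengthen the conclusion for differentiable functions. If $X$ and $Y$ are open subsets of arbitrary Banach spaces and $T:C^p(X)\to C^q(Y)$ is an order isomorphism, then $p=q$ and $T$ is an algebra isomorphism followed by a superposition operator. In finite dimensions the associated homeomorphism is a $C^p$ diffeomorphism. In infinite dimensions we find its optimal regularity. This solves both problems posed by Leung and Tang.

**Contents.** 1. General framework. 2. Algebras of functions. 3. Spaces of differentiable functions. 4. Regularity of the associated homeomorphism. 5. Functions with bounded derivatives.

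&nbsp;

A bijection $T$ between two sets of real-valued functions is an *order isomorphism* if $f\le g\iff Tf\le Tg$. Linearity is not assumed. Kaplansky [K] proved that the order on $C(X)$ determines a compact Hausdorff space $X$, and F. Cabello Sánchez [C] described the order isomorphisms of these spaces. Linear order isomorphisms of general function spaces were studied by Leung and Li [LL], and nonlinear ones between algebras of smooth functions by F. and J. Cabello Sánchez [CC].

Leung and Tang [LT] unified much of this work. Their main theorems attach a homeomorphism to every order isomorphism between *compatible* sets of functions, or between *near vector lattices*. Both hypotheses require that functions can be cut and pasted. For differentiable functions they obtained a representation $Tf(y)=\Phi(y,f(\varphi^{-1}(y)))$ with $\varphi$ a homeomorphism, and left two problems:

1. Is $\varphi$ differentiable, or even of class $C^p$? This was open already for $C^1(\mathbb R)$.
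2. Can $C^p(X)$ and $C^q(Y)$ be order isomorphic when $p\ne q$?

Later work includes nonlinear biseparating maps [FL] and order isomorphisms of $C^*$-algebras [E]. Closest in spirit to the present paper is Walsh's theorem [W] that order isomorphic complete order unit spaces are linearly order isomorphic. It does not apply to $C^p(X)$, which is not complete in an order unit norm.

Section 1 removes the cutting and pasting hypotheses for vector spaces of functions (Theorem 1.4). For compact spaces, the only remaining condition is that the space be the Shilov boundary, and this cannot be omitted. The theorem applies to every unital algebra that separates points, and Section 2 draws the consequences.

Section 3 contains the main result, Theorem 3.5. It gives a negative answer to Problem 2 and shows that the order on $C^p(X)$ determines the algebra. No bump functions are needed, and real analytic functions are included. The key step is Proposition 3.3, which combines Baire's theorem with an averaging formula. Gaining regularity by averaging over translations is an old idea from the theory of transformation groups [BM].

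Section 4 answers Problem 1. In the setting of [LT], the map $\varphi$ is always a $C^p$ diffeomorphism if the dimension is finite or $p=\infty$. In every other case it is $C^{p-1}$ with locally Lipschitz top derivative, but need not be $p$ times differentiable.

The tables in [LT] have five open entries. Theorem 3.5 handles four. Section 5 handles the fifth, $C^p_*(\overline X)$, for finite $p$. For $C^\infty_*(\overline X)$ we prove that the exponent and local smoothness are preserved, but we do not decide whether composition with $\varphi$ preserves boundedness of all derivatives.

## 1. General framework

Topological spaces are Hausdorff, and a real number also denotes the corresponding constant function. We write $A\sim B$ if $A$ and $B$ are order isomorphic. We use the main theorem of [LT] in the following special case.

**Theorem 1.1** ([LT, Theorem 2.11]). *Let $L(X)\subseteq C(X)$ and $L(Y)\subseteq C(Y)$ be unital vector sublattices that separate points from closed sets, and let $T:L(X)\to L(Y)$ be an order isomorphism. There are compactifications $\hat X,\hat Y$ and a homeomorphism $\varphi:\hat X\to\hat Y$ such that, for all $f,g$ and all open $U\subseteq\hat X$,*
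$$f\le g\text{ on }U\cap X\iff Tf\le Tg\text{ on }\varphi(U)\cap Y.\tag{1.1}$$

Call a unital vector subspace $A(X)$ of $C(X)$ *admissible* if:

- (B1) the topology of $X$ is the weakest one making all members of $A(X)$ continuous;
- (B2) every member of $A(X)$ is dominated by a nonnegative member;
- (B3) for every nonempty open set $U$, some $k\in A(X)$ satisfies $k\le0$ off $U$ and $0<\sup k<\infty$.

**Examples A.**

(a) Every near vector lattice is admissible, by [LT, Lemma 2.1 and Proposition 2.2].

(b) Suppose that $X$ is compact and $A(X)$ separates points. Then (B1) and (B2) are automatic. Condition (B3) says that $X$ is the Shilov boundary, that is, the smallest closed set on which every member of $A(X)$ attains its maximum.

(c) Let $A$ be a unital algebra of functions separating the points of a set $X$. Give $X$ the topology in (B1), called the *$A$-topology*. Then $A$ is admissible: use $1+f^2$ for (B2) and $\varepsilon-\sum_i(f_i-f_i(x))^2$ for (B3). In particular, the polynomials and the real analytic functions on $\mathbb R^n$ are admissible, although they do not separate points from closed sets.

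The next lemma follows the idea behind the Riesz completion of an ordered vector space; compare [KLG].

**Lemma 1.2.** *Let $F,G$ be nonempty finite subsets of an admissible space $A(X)$. Then $\min F\le\max G$ pointwise if and only if $a\le b$ for every lower bound $a\in A(X)$ of $F$ and every upper bound $b\in A(X)$ of $G$.*

*Proof.* Necessity is clear. Suppose that $\min F(x_0)>\max G(x_0)$. By (B2), choose $u\in A(X)$ with $u\ge1$ and $u\ge|f|$ for all $f\in F\cup G$. There are $c\in\mathbb R$, $\delta>0$ and an open neighborhood $U$ of $x_0$ on which
$$\max G<(c-\delta)u<(c+\delta)u<\min F.$$
In particular, $|c|+\delta\le1$. Take $k$ from (B3), and put
$$M=\sup(k/u)\in(0,\infty),\qquad v=\delta u+\tfrac2M(k-Mu).$$
Then $v\le\delta u$ everywhere and $v\le(\delta-2)u$ off $U$. Hence $a=cu+v$ is a lower bound of $F$, and $b=cu-v$ is an upper bound of $G$. Since $\sup(v/u)=\delta>0$, we have $a\not\le b$. ∎

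Let $L(X)$ be the sublattice of $C(X)$ generated by $A(X)$. It is a unital vector sublattice. By (B1), the functions $(\varepsilon-\max_i|f_i-f_i(x)|)^+$ separate points from closed sets.

**Proposition 1.3.** *An order isomorphism $T:A(X)\to A(Y)$ between admissible spaces extends to an order isomorphism $L(X)\to L(Y)$.*

*Proof.* Let $P$ and $P'$ be lattice polynomials. Write $P$ as a join of meets and $P'$ as a meet of joins. The inequality $P(f_1,\dots,f_n)\le P'(f_1,\dots,f_n)$ then becomes a finite system of inequalities $\min F\le\max G$. By Lemma 1.2, each of these holds exactly when $\min T(F)\le\max T(G)$. Thus $P(f_1,\dots,f_n)\mapsto P(Tf_1,\dots,Tf_n)$ is well defined, surjective, and preserves order in both directions. ∎

Applying Theorem 1.1 to the extension gives the following result.

**Theorem 1.4.** *Let $T:A(X)\to A(Y)$ be an order isomorphism between admissible spaces. There are compactifications $\hat X,\hat Y$ and a homeomorphism $\varphi:\hat X\to\hat Y$ such that (1.1) holds for all $f,g\in A(X)$ and all open $U\subseteq\hat X$.*

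**Corollary 1.5.** *Let $A(X)$ and $A(Y)$ be unital vector spaces of continuous functions separating the points of compact spaces $X$ and $Y$. If $A(X)\sim A(Y)$, their Shilov boundaries are homeomorphic.*

*Proof.* Restriction to the Shilov boundary is an order isomorphism onto an admissible space. ∎

The same restriction map shows that (B3) cannot be omitted. For uniformly closed spaces, Corollary 1.5 can also be deduced from [W].

An articulated vector space on a compact space, in the sense of [LT], contains a strictly positive function and becomes admissible after division by it. So compatibility is superfluous in [LT, Theorem 1.9] for vector spaces. For general sets it is not.

**Example B.** Let $X=\mathbb N\cup\{\infty\}$ and $Y=\mathbb N\cup\{\infty_0,\infty_1\}$, where in $Y$ the even integers converge to $\infty_0$ and the odd ones to $\infty_1$. Put
$$A(Y)=\{g\in C(Y):g(\infty_0)g(\infty_1)>0\}.$$
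Let $A(X)$ consist of the convergent sequences $(\arctan(ng(n)))_n$ with $g\in A(Y)$.

These sets are order isomorphic sublattices, so they are directed and satisfy axiom (A3) of [LT]. The functions $g=\pm1$ give (A1). For (A2) in $A(Y)$, perturb by a small multiple of the indicator of a clopen neighborhood. For (A2) in $A(X)$, interchange the two given functions on such a neighborhood. Both sets are therefore articulated, but $X$ and $Y$ are not homeomorphic.

## 2. Algebras of functions

Let $A$ and $B$ be unital algebras separating the points of sets $X$ and $Y$, which carry the $A$- and $B$-topologies. Let $T:A\to B$ be an order isomorphism, and take $\varphi$ from Theorem 1.4. An inequality holds *near* $z\in\hat X$ if it holds on $U\cap X$ for some neighborhood $U$ of $z$. Thus, for $y\in Y$,
$$f\le g\text{ near }\varphi^{-1}(y)\iff Tf\le Tg\text{ near }y.\tag{2.1}$$
The point $\varphi^{-1}(y)$ may lie outside $X$, but members of $A$ can still be evaluated there.

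**Lemma 2.1.** *For $f\in A$ and $y\in Y$, the limit*
$$Sf(y)=\lim_{X\ni x\to\varphi^{-1}(y)}f(x)$$
*exists in $[-\infty,\infty]$. Moreover:*

*(a) $Sf$ is continuous, and finite on a dense set, in the $B$-topology.*

*(b) If $Sf(y)<Sg(y)$, then $Tf\le Tg$ near $y$.*

*(c) Let $S'$ be the corresponding map for $T^{-1}$. If $Sf\in B$, then $S'Sf=f$.*

*Proof.* Suppose that the limit fails to exist at $z=\varphi^{-1}(y)$. After replacing $f$ by $\alpha f+\beta$, every neighborhood of $z$ meets both $\{f>1\}$ and $\{f<-1\}$. Put
$$f_0=T^{-1}0,\qquad f_1=T^{-1}1,\qquad k=(1+f_0^2+f_1^2)f.$$
Then $k>f_1$ on $\{f>1\}$. By (2.1), the inequality $Tk\le1$ does not hold near $y$, so $Tk(y)\ge1$. Similarly, $k<f_0$ on $\{f<-1\}$ gives $Tk(y)\le0$, a contradiction.

Now let $W\subseteq\hat X$ be open. If $f(W\cap X)$ lies in a closed interval, then $Sf(\varphi(W)\cap Y)$ lies in the same interval. This proves continuity of $Sf$. It also shows that $Sf(y)\to f(x)$ as $y\to\varphi(x)$, for each $x\in X$. Part (c) follows, and so does the rest of (a), because $\varphi(X)$ is dense in $\hat Y$. Part (b) is immediate from (2.1). ∎

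Clearly $S$ fixes constants. Where the values are finite, it respects sums and products, and $S(\gamma\circ f)=\gamma\circ Sf$ whenever $\gamma$ is continuous and $\gamma\circ f\in A$.

## 3. Spaces of differentiable functions

Let $p,q\in\{1,2,\dots,\infty,\omega\}$, ordered as written, where $C^\omega$ means real analytic. From now on, each of $X,Y$ is one of the following:

- a nonempty open subset of a nonzero real Banach space;
- a second countable manifold without boundary, of finite positive dimension and of the relevant smoothness class.

Such a manifold embeds in some $\mathbb R^N$ by a map of the same class, by the theorems of Whitney and Grauert. Topological terms now refer to the usual topologies unless stated otherwise.

For an open set $X$, the space $C^p(\overline X)$ consists of the continuous functions on $\overline X$ that are $C^p$ on $X$. A subscript $b$ denotes bounded functions. For $p\le\infty$, the space $C^p_*(\overline X)$ consists of those $f\in C^p(\overline X)$ with $D^jf$ bounded on $X$ for every integer $0\le j\le p$.

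Each of $C^p(X)$, $C^p_b(X)$, $C^p(\overline X)$, $C^p_b(\overline X)$ and $C^p_*(\overline X)$ is a unital algebra, closed under $f\mapsto\gamma\circ f$ for $\gamma\in C^p(\mathbb R)$. Each contains the functions $\sin(\ell+\theta)$, with $\ell$ a continuous linear functional on the ambient space. So it separates points, and at every point of $X$ some member has nonzero derivative.

Let $B$ be one of these algebras, of class $C^q$ on $Y$. Let $T:A\to B$ and $S$ be as in Section 2, and put
$$\Phi(y,t)=(Tt)(y).$$
We use a variant of the crossing argument of [CC] and [LT, Proposition 4.4]. If $g_1,g_2\in B$ agree at $y\in Y$, there is $v\in B$ with
$$y\in\overline{\{v>\max(g_1,g_2)\}}\cap\overline{\{v<\min(g_1,g_2)\}}.\tag{3.1}$$
Indeed, take $v=g_1(y)+\lambda(b-b(y))$, where $b\in B$, $Db(y)\ne0$ and $\lambda$ is large.

**Lemma 3.1.** *If $y\in Y$ and $Tf(y)=Tg(y)$, then $Sf(y)=Sg(y)$. In particular, $\Phi(y,\cdot)$ is strictly increasing.*

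*Proof.* Apply (3.1) to $Tf$ and $Tg$, and let $k=T^{-1}v$. Neither $v\le Tf$ nor $v\ge Tf$ holds on a neighborhood of $y$. By Lemma 2.1(b), $Sk(y)=Sf(y)$. Likewise, $Sk(y)=Sg(y)$. ∎

**Lemma 3.2.** *Let $U$ be an open ball and $k\in\mathbb N$. Suppose that $g_m,g\in C^k(U)$, that $\|D^jg_m\|\le M_j$ for $0\le j\le k$, and that $g_m\to g$ on a dense subset of $U$. Then $\|D^jg\|\le M_j$ for $0\le j\le k$.*

*Proof.* The $g_m$ are uniformly Lipschitz, so they converge to $g$ everywhere on $U$. Hence the finite difference bounds $|\Delta_{v_1}\cdots\Delta_{v_j}g_m|\le M_j\prod_i\|v_i\|$ pass to $g$. Let the increments tend to zero. ∎

One would like to recover $Sf$ from $Tf$ by the implicit function theorem, but $\Phi$ need not be differentiable. The following example is due to Le Roux and Wolff [LW], in another context. Let $\theta\ne\mathrm{id}$ be a smooth diffeomorphism of $\mathbb R$ that is the identity outside a compact interval. Then
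$$\Phi(y,t)=y\,\theta(t/y)\quad(y\neq0),\qquad\Phi(0,t)=t,$$
defines an order automorphism of $C^\infty(\mathbb R)$, and $\Phi$ is not differentiable at the origin. The next proposition avoids differentiating $\Phi$.

**Proposition 3.3.** *Let $Y$ be open in a Banach space $F$, and let $H:Y\to\mathbb R$ be any function. Let $\Phi:Y\times\mathbb R\to\mathbb R$ be strictly increasing in its second variable. Suppose that there are functions $G_{s,r}\in C^q(Y)$, $(s,r)\in\mathbb R^2$, such that*
$$G_{s,r}(y)=\Phi(y,s+rH(y))$$
*whenever $\Phi(y,\cdot)$ is continuous at $s+rH(y)$. Then $H\in C^q(Y)$.*

*Proof.* Fix $y_0\in Y$ and $k\in\mathbb N\cup\{\omega\}$ with $k\le q$. For $n$ so large that $U_n=B(y_0,1/n)\subseteq Y$, let $K_n$ be the set of $g\in C^q(Y)$ satisfying
$$\|D^jg\|\le n^{j+1}j!\quad\text{on }U_n,\text{ for all integers }0\le j\le k.\tag{3.2}$$
The sets $K_n$ cover $C^q(Y)$. When $k=\omega$, the existence of such an $n$ is the usual criterion for a smooth function to be analytic at $y_0$.

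*Step 1: reduction to separable $F$.* The hypotheses pass to $Y\cap F_0$ for each closed separable subspace $F_0$. Suppose that $H$ is $C^q$ on all these sets. Then its iterated directional derivatives of each finite order $j\le q$ exist and are multilinear.

If one of these forms were unbounded, or did not depend norm continuously on the base point, countably many points and directions would witness the failure. They would all lie in one $F_0$, which is impossible. So $H$ has continuous Gâteaux derivatives, hence continuous Fréchet derivatives, of these orders. The same reasoning applies to the criterion (3.2) for analyticity. We may therefore assume that $F$ is separable.

*Step 2: a uniform bound.* Let $Y_1$ be a countable dense subset of $Y$. Remove from $\mathbb R^2$ the countably many lines $\{s+rH(y)=t\}$, where $y\in Y_1$ and $t$ is a discontinuity of $\Phi(y,\cdot)$. The remaining set $\Omega$ is a dense $G_\delta$ of full measure.

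For $y\in Y_1$, the map $(s,r)\mapsto G_{s,r}(y)$ is continuous on $\Omega$. By Lemma 3.2, the sets $\{(s,r)\in\Omega:G_{s,r}\in K_n\}$ are closed in $\Omega$. Baire's theorem gives $n$ and an open square $Q$ such that $G_{s,r}\in K_n$ for all $(s,r)\in Q\cap\Omega$.

*Step 3: averaging.* Choose a nonzero $\sigma\ge0$ in $C_c^\infty(Q)$. For $y\in U_n$, define
$$w(y)=-\iint\partial_s\sigma(s,r)\,G_{s,r}(y)\,ds\,dr,\qquad u(y)=-\iint\partial_r\sigma(s,r)\,G_{s,r}(y)\,ds\,dr.$$
For each $y$, the function $G_{s,r}(y)$ equals $\Phi(y,s+rH(y))$ for almost every $(s,r)$, so it is measurable. Its directional derivatives in $y$ are limits of difference quotients, so they are measurable too. By separability, the same holds for the norms of the derivatives and of their differences.

The bounds (3.2) hold for almost every $(s,r)\in Q$. Dominated convergence therefore permits differentiation under the integral and gives norm continuity of the derivatives. Thus $u,w\in C^k(U_n)$. If $k=\omega$, they satisfy (3.2) up to a constant factor and so are analytic.

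Fix $y\in U_n$, and put
$$\rho_y(t)=\int\sigma(t-rH(y),r)\,dr.$$
This is a nonzero, nonnegative smooth function of compact support. Substituting $t=s+rH(y)$ and integrating by parts gives
$$w(y)=-\int\rho_y'(t)\Phi(y,t)\,dt=\int\rho_y(t)\,d_t\Phi(y,t)>0.\tag{3.3}$$
The last inequality holds because $\Phi(y,\cdot)$ is strictly increasing. Furthermore,
$$0=\int\frac{d}{dr}\big[\sigma(t-rH(y),r)\big]\,dr=\int(\partial_r\sigma)(t-rH(y),r)\,dr-H(y)\rho_y'(t).$$
The same substitution in the integral for $u$ now yields
$$u(y)=H(y)\,w(y).\tag{3.4}$$
Hence $H=u/w$ is $C^k$ on $U_n$. Since $y_0$ and $k$ were arbitrary, $H\in C^q(Y)$. ∎

**Corollary 3.4.** *If $h\in A$ and $Sh$ is finite on $Y$, then $Sh$ is $C^q$ on $Y$.*

*Proof.* Put $H=Sh$ and $G_{s,r}=T(s+rh)$. By Lemma 2.1(b),
$$\Phi(y,t)\le G_{s,r}(y)\le\Phi(y,t')\quad\text{whenever }t<s+rH(y)<t'.$$
Apply Lemma 3.1 and Proposition 3.3, using charts if $Y$ is a manifold. ∎

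**Theorem 3.5.** *Let $(A,B)$ be one of the pairs*
$$(C^p(X),C^q(Y)),\quad(C^p_b(X),C^q_b(Y)),\quad(C^p(\overline X),C^q(\overline Y)),\quad(C^p_b(\overline X),C^q_b(\overline Y)),$$
*and let $T:A\to B$ be an order isomorphism. Then $p=q$, the map $\Phi(y,\cdot)$ is an increasing homeomorphism of $\mathbb R$ for each $y\in Y$, and there is a unique algebra isomorphism $S:A\to B$ such that*
$$Tf(y)=\Phi(y,Sf(y))\qquad(f\in A,\ y\in Y).$$
*In particular, $A\sim B$ if and only if $A$ and $B$ are isomorphic as algebras.*

*Proof.* Let $\widetilde Y$ be the set, $Y$ or $\overline Y$, on which the members of $B$ are defined. Take $S$ from Section 2.

*Step 1: $Sh$ is finite for every $h\in A$.* The set $Z=\{|Sh|=\infty\}$ is closed in $\widetilde Y$. If it is not open, there are points $y_n\notin Z$ converging to a point of $Z$. Then $t_n=Sh(y_n)$ satisfies $|t_n|\to\infty$.

The functions $S(\cos\lambda h)$ and $S(\sin\lambda h)$ are finite and continuous. Hence $e^{i\lambda t_n}$ converges to some $e(\lambda)$ for every real $\lambda$. The integrals
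$$\int_0^1e^{i\lambda t_n}\,\overline{e(\lambda)}\,d\lambda$$
tend to $1$ by dominated convergence and to $0$ by the Riemann–Lebesgue lemma. This contradiction shows that $Z$ is clopen. Its indicator therefore belongs to $B$, so $Z$ is open in the $B$-topology. By Lemma 2.1(a), $Z$ is empty.

*Step 2: $S$ is an algebra isomorphism.* The function $Sh$ is continuous on $\widetilde Y$, is $C^q$ on $Y$ by Corollary 3.4, and is bounded if $h$ is. Thus $S$ is an algebra homomorphism into $B$. By symmetry and Lemma 2.1(c), $S'$ is its inverse.

*Step 3: $p=q$.* Choose $h\in A$ and $y\in Y$ with $D(Sh)(y)\ne0$. For every $\gamma\in C^p(\mathbb R)$, the function $\gamma\circ Sh=S(\gamma\circ h)$ is $C^q$. On a suitable line through $y$, in a chart if necessary, $Sh$ is a local $C^q$ diffeomorphism. Hence every such $\gamma$ is $C^q$ near $Sh(y)$, which forces $q\le p$. The reverse inequality follows by symmetry.

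*Step 4: the representation.* Suppose that $y\in Y$ and $Sf(y)=Sg(y)$. Apply (3.1) to $Sf$ and $Sg$, and put $k=S^{-1}v$. By Lemma 2.1(b), $Tk\ge Tf$ on the first set in (3.1) and $Tk\le Tf$ on the second. Continuity gives $Tk(y)=Tf(y)$, and similarly $Tk(y)=Tg(y)$.

Taking $g$ to be the constant $Sf(y)$ proves the formula for $T$. Since $T$ is onto, the strictly increasing map $\Phi(y,\cdot)$ is onto $\mathbb R$. It is therefore a homeomorphism, and the formula determines $S$.

Finally, every algebra isomorphism $A\to B$ is an order isomorphism, since $f\ge0$ exactly when $f+\varepsilon$ is a square for every $\varepsilon>0$. ∎

## 4. Regularity of the associated homeomorphism

Let $X\subseteq E$ and $Y\subseteq F$ be open subsets of Banach spaces. A map $\varphi:X\to Y$ is *weakly $C^p$* if $\ell\circ\varphi\in C^p(X)$ for every $\ell\in F^*$. For finite $p$, Gutiérrez and Llavona [GL] proved that such a map is $C^{p-1}$, and that $g\circ\varphi\in C^p(X)$ for every $g\in C^p(Y)$. We add a routine uniform boundedness argument.

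**Lemma 4.1.** *Let $\varphi$ be weakly $C^p$. If $p$ is finite, then $D^{p-1}\varphi$ is locally Lipschitz. If $p\in\{\infty,\omega\}$, then $\varphi$ is $C^p$.*

*Proof.* The case $p=\infty$ follows from [GL]. Otherwise, fix $x_0\in X$ and define $K_n\subseteq C^p(X)$ as in (3.2), with center $x_0$ and $k=p$. The sets $\{\ell\in F^*:\ell\circ\varphi\in K_n\}$ cover $F^*$. They are convex and symmetric, and are closed by Lemma 3.2. One of them therefore contains a ball about $0$. Thus, on a ball about $x_0$,
$$\|D^j(\ell\circ\varphi)\|\le Cn^{j+1}j!\,\|\ell\|\qquad(\ell\in F^*,\ j\le p).$$
For finite $p$, apply the mean value theorem to $D^{p-1}(\ell\circ\varphi)$ and take the supremum over $\|\ell\|\le1$. For $p=\omega$, the same supremum gives analytic estimates for the smooth map $\varphi$. ∎

**Theorem 4.2.** *Suppose that $E$ and $F$ are separable, or that $C^p(X)$ and $C^q(Y)$ separate points from closed sets. If $T:C^p(X)\to C^q(Y)$ is an order isomorphism, then $p=q$ and*
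$$Tf(y)=\Phi(y,f(\varphi^{-1}(y))),$$
*where $\varphi:X\to Y$ is a homeomorphism such that $\varphi$ and $\varphi^{-1}$ are weakly $C^p$. Conversely, every such $\varphi$ arises from an order isomorphism. Moreover:*

*(a) If $\dim E<\infty$ or $p\in\{\infty,\omega\}$, then $\varphi$ is a $C^p$ diffeomorphism.*

*(b) If $p$ is finite, then $\varphi$ and $\varphi^{-1}$ are $C^{p-1}$, with locally Lipschitz derivatives of order $p-1$.*

*Proof.* Take $S$ from Theorem 3.5. We first show that $Sf=f\circ\varphi^{-1}$ for a bijection $\varphi$.

Under the separation hypothesis, [LT, Theorem 4.5 and Examples C(d)] gives the displayed representation of $T$ for a homeomorphism $\varphi$. Our claim then follows from the injectivity of $\Phi(y,\cdot)$.

In the separable case, choose a sequence $(\ell_n)$ in the unit ball of $E^*$ that separates points. For $x\in X$, the polynomial $k=\sum_n2^{-n}\ell_n(\cdot-x)^2$ vanishes only at $x$. Members of $C^p(X)$ and $C^p(Y)$ are invertible exactly when they have no zeros. So $Sk$ has a zero $y$.

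For any $f$, the image under $S$ of $k+(f-Sf(y))^2$ vanishes at $y$. This function must therefore have a zero, which can only be $x$. Hence $Sf(y)=f(x)$ for all $f$, a condition that determines $y$. Set $\varphi(x)=y$. The symmetric construction gives the inverse map.

In both cases, applying $S$ and $S^{-1}$ to linear functionals shows that $\varphi^{-1}$ and $\varphi$ are weakly $C^p$. Lemma 4.1 and [GL] give continuity, part (b), and the cases $p\in\{\infty,\omega\}$ of (a). If $E$ is finite dimensional, so is $F$, by local compactness. Weakly $C^p$ maps are then $C^p$.

For the converse, $f\mapsto f\circ\varphi^{-1}$ is an order isomorphism by [GL] and Lemma 4.1. ∎

**Corollary 4.3.** *For finite dimensional manifolds, $C^p(X)\sim C^q(Y)$ if and only if $p=q$ and $X$ and $Y$ are $C^p$ diffeomorphic. The map associated with any order isomorphism is such a diffeomorphism.*

*Proof.* Embed the manifolds in Euclidean spaces, and repeat the separable case above with $k=|\cdot-x|^2$. Then apply $S$ and $S^{-1}$ to the coordinate functions. ∎

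For instance, the order on the smooth functions distinguishes an exotic sphere from the standard one.

The next example builds a shear from a standard weakly smooth curve. It shows that, for spaces with bump functions, the conclusion of Theorem 4.2(a) fails in every case not listed there.

**Example C.** *Let $p$ be finite, and let $E$ be any infinite dimensional Banach space with a $C^p$ bump function. There is a linear order automorphism of $C^p(E)$ whose associated homeomorphism is not $p$ times differentiable, even along a line.*

*Proof.* Choose $\ell\in E^*$ and $e\in E$ with $\ell(e)=1$. A space with a $C^1$ bump function is Asplund [DGZ], so it contains no copy of $\ell_1$. By Rosenthal's $\ell_1$ theorem, $\ker\ell$ contains a normalized weakly null sequence $(e_n)$. Take a nonzero $b\in C_c^\infty(1,2)$, and define
$$c(t)=\sum_n2^{-np}\,b(2^nt)\,e_n,\qquad\varphi(x)=x+c(\ell(x)).$$
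Then $\varphi^{-1}(x)=x-c(\ell(x))$.

For $m\in E^*$, the terms of $m\circ c$ are disjointly supported, and their $C^p$ norms are $O(|m(e_n)|)$, which tends to $0$. Hence $m\circ c\in C^p(\mathbb R)$. Both $\varphi$ and $\varphi^{-1}$ are thus weakly $C^p$, so $f\mapsto f\circ\varphi^{-1}$ is a linear order automorphism.

Choose $\tau$ with $b^{(p-1)}(\tau)\ne0$. The quotient $c^{(p-1)}(t)/t$ vanishes at $t=2^{-n}$, but has norm $|b^{(p-1)}(\tau)|/\tau$ at $t=2^{-n}\tau$. Since $c^{(p-1)}(0)=0$, the curve $\varphi(te)=te+c(t)$ has no $p$-th derivative at $0$. ∎

## 5. Functions with bounded derivatives

Let $A=C^p_*(\overline X)$ and $B=C^q_*(\overline Y)$, where $X\subseteq E$ and $Y\subseteq F$ are open and $p,q\le\infty$. As in [LT], assume that both algebras separate points from closed sets. Let $T:A\to B$ be an order isomorphism.

By [LT, Theorems 4.3 and 4.5, Examples B(d) and C(f)], there is a homeomorphism $\varphi:\overline X\to\overline Y$, with inverse $\psi$, that has the following property. For $y$ in the dense open set $Y_0=Y\cap\varphi(X)$, the map $\Phi(y,\cdot)$ is an increasing homeomorphism of $\mathbb R$, and
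$$Tf(y)=\Phi(y,f(\psi(y)))\qquad(f\in A).\tag{5.1}$$

Apply Lemma 3.1 to $f$ and the constant $f(\psi(y))$. This gives $Sf=f\circ\psi$ on $Y_0$, and hence everywhere by continuity. By Corollary 3.4, $Sf$ is $C^q$ on $Y$. Some $Sf$ is nonconstant on a ball in $Y$, so Step 3 of Theorem 3.5 gives $q\le p$. By symmetry, $p=q$.

Assume in the next two lemmas that $p$ is finite. Our aim is to bound the denominator $w$ in (3.4) away from zero.

**Lemma 5.1.** *Let $f,h\in A$, and let $y_n\in Y_0$ be such that the numbers $Sh(y_n)$ are distinct. Suppose that the lower right Dini derivative of $\Phi(y_n,\cdot)$ at $Sf(y_n)$ is at least $a_n\in(0,\infty)$. Then the sequence $a_n\|D(Sh)(y_n)\|^p$ is bounded.*

*Proof.* Put $t_n=Sh(y_n)$ and $\nu_n=\|D(Sh)(y_n)\|$. If the conclusion fails, pass to a subsequence on which $(t_n)$ is strictly monotone and $0<a_n\nu_n^p\to\infty$. Set $\varepsilon_n=(a_n\nu_n^p)^{-1/2}$. Choose $\delta_n\in(0,1)$ so small that:

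- the intervals $[t_n-3\delta_n,t_n+3\delta_n]$ are pairwise disjoint;
- $\Phi(y_n,Sf(y_n)+\varepsilon_n\delta_n^p)-Tf(y_n)\ge\frac12a_n\varepsilon_n\delta_n^p$;
- the ball $B(y_n,4\delta_n/\nu_n)$ lies in $Y_0$ and contains a point $y_n'$ with $Sh(y_n')=t_n+2\delta_n$.

For the last condition, move in a unit direction in which the derivative exceeds $3\nu_n/4$.

Fix $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$. Since $\varepsilon_n\to0$, the function
$$\gamma(t)=\sum_n\varepsilon_n\delta_n^p\,\beta\big((t-t_n)/\delta_n\big)$$
is $C^p$. Hence $g=T(f+\gamma\circ h)-Tf$ belongs to $B$. By (5.1), it vanishes on a neighborhood of each $y_n'$. Taylor's theorem gives
$$\tfrac12a_n\varepsilon_n\delta_n^p\le g(y_n)\le\|D^pg\|_\infty(4\delta_n/\nu_n)^p.$$
Thus $(a_n\nu_n^p)^{1/2}$ is bounded, a contradiction. ∎

**Lemma 5.2.** *For all real $a<b$, we have $\inf_Y(Tb-Ta)>0$.*

*Proof.* For increasing functions $\theta_n$, Fatou's lemma gives
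$$\int_a^b\liminf_n\theta_n'(c)\,dc\le\liminf_n\big(\theta_n(b)-\theta_n(a)\big).\tag{5.2}$$

We first claim that $D(Sh)$ is bounded for each $h\in A$. Suppose that $\|D(Sh)(y_n)\|\to\infty$. Moving the points slightly, we may assume that $y_n\in Y_0$ and that the values $Sh(y_n)$ are distinct. The inverse of $\Phi(y_n,\cdot)$ is $\theta_n(c)=(T^{-1}c)(\psi(y_n))$.

Since $T^{-1}a$ and $T^{-1}b$ are bounded, (5.2) provides $c$ and $M$ such that $\theta_n'(c)<M$ along a subsequence. Lemma 5.1, with $f=T^{-1}c$ and $a_n=1/M$, gives a contradiction. This proves the claim.

Apply the claim to $\sin\circ\,\ell$ and $\cos\circ\,\ell$, where $\ell\in E^*$. It follows that $\ell\circ\psi$ is $C^1$ with bounded derivative on $Y$. So the quotients $(\psi(y)-\psi(y'))/\|y-y'\|$, taken over all segments $[y,y']\subseteq Y$, form a weakly bounded set. Let $L$ bound their norms. Writing $g=(g\circ\varphi)\circ\psi$, we obtain
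$$\|Dg(y)\|\le L\,\|D(g\circ\varphi)(\psi(y))\|\qquad(g\in B,\ y\in Y_0).\tag{5.3}$$

Now suppose that $(Tb-Ta)(y_n)\to0$. Fix $m\in F^*$ of norm one. Along a subsequence, one of $g=\sin\circ\,m$ and $g=\cos\circ\,m$ satisfies $\|Dg(y_n)\|>1/2$. Again we may assume that $y_n\in Y_0$ and that the values $g(y_n)$ are distinct.

By (5.2), applied to $\Phi(y_n,\cdot)$, there is $c$ such that $\partial_t\Phi(y_n,c)\to0$ along a further subsequence. The lower right Dini derivatives of the inverse functions at $Tc(y_n)$ then tend to infinity. Apply Lemma 5.1 to $T^{-1}$, with $Tc$ and $g$ in place of $f$ and $h$. It gives $\|D(g\circ\varphi)(\psi(y_n))\|\to0$, contrary to (5.3). ∎

**Theorem 5.3.** *Let $T:C^p_*(\overline X)\to C^q_*(\overline Y)$ be an order isomorphism between spaces that separate points from closed sets, with associated homeomorphism $\varphi$. Then $p=q$, and $f\circ\varphi^{-1}$ is $C^p$ on $Y$ for every $f\in C^p_*(\overline X)$. If $p$ is finite, then $f\mapsto f\circ\varphi^{-1}$ is an algebra isomorphism of $C^p_*(\overline X)$ onto $C^p_*(\overline Y)$.*

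*Proof.* Only the last assertion remains. Fix $h\in A$, and put $H=Sh$ and $G_{s,r}=T(s+rh)$. By (5.1) and Lemma 3.2, the sets
$$\{(s,r):\|D^jG_{s,r}\|\le n\text{ on }Y\text{ for }0\le j\le p\}$$
are closed. They cover $\mathbb R^2$, so one of them contains an open square $Q$.

Define $\sigma$, $u$ and $w$ as in Proposition 3.3, now on all of $Y$. The argument given there, applied on separable subspaces, shows that $u=Hw$ and that $u,w$ are $C^p$ with bounded derivatives of orders $0,\dots,p$.

Choose $(s_0,r_0)$ with $\sigma(s_0,r_0)>0$. Since $H$ is bounded, there are $\kappa,\eta>0$, independent of $y$, such that
$$\rho_y(t)\ge\kappa\quad\text{whenever }|t-s_0-r_0H(y)|\le\eta.$$
These intervals of values of $t$ all lie in one bounded set. So there are finitely many intervals $[a_i,b_i]$, with $a_i<b_i$, such that each of them contains some $[a_i,b_i]$. By (3.3) and Lemma 5.2,
$$\inf_Yw\ge\kappa\min_i\inf_Y(Tb_i-Ta_i)>0.$$
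Therefore $H=u/w$ has bounded derivatives up to order $p$. It is continuous on $\overline Y$, so $H\in B$. The same argument applies to $T^{-1}$. ∎
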